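\documentclass{article}
\usepackage{amssymb}
\title{\textsf{Connected Components\\ of\\ Finite Andrews--Curtis Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
Borovik, Khukhro and Myasnikov proved that the connected components of the Andrews--Curtis graph of a $k$-generated finite soluble group are the preimages of the components for its abelianisation. We give a short proof from first principles. It is an induction on the order of the group, and its one idea is to factor out a minimal normal subgroup lying in the commutator of the normal closures of two components of a tuple.

Solubility is not used. The argument therefore also proves the theorem of Borovik, Lubotzky and Myasnikov on arbitrary finite groups, and the criterion which they conjectured for finite groups with operators.
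\end{abstract}

\section{Introduction}

Let $N$ be a normal subgroup of a group $G$. The {\em Andrews--Curtis graph\/} $\Delta_k(G,N)$ has one vertex for each tuple ${\mathsf x}=(x_1,\ldots,x_k)$ whose normal closure in $G$ is $N$. Its edges are given by the following {\em moves}, each of which changes a single component:
\begin{eqnarray*}
x_i & \longrightarrow & x_ix_j^{\pm1} \;\hbox{ or }\; x_j^{\pm1}x_i, \quad j\ne i,\\[1ex]
x_i & \longrightarrow & x_i^{-1},\\[1ex]
x_i & \longrightarrow & x_i^w, \quad w\in G.
\end{eqnarray*}
Andrews and Curtis \cite{AC} conjectured that $\Delta_k(F_k,F_k)$ is connected for the free group $F_k$ of rank $k\geqslant2$. Borovik, Khukhro and Myasnikov \cite{BKM} studied these graphs for finite groups, both as a source of possible counterexamples and as a tool for generating random elements of black box groups. Their main theorem on connected components \cite[Theorem~5.12]{BKM} says the following.

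\begin{quote}
{\sl If\/ $G$ is a finite soluble group with $k$ generators, then every connected component of\/ $\Delta_k(G/[G,G],G/[G,G])$ has connected preimage in $\Delta_k(G,G)$, and the graph $\Delta_{k+1}(G,G)$ is connected.}
\end{quote}

The purpose of this paper is to prove this theorem as simply as possible. We use no results from the literature for it, and nothing deeper than the inclusion $[A,B]\leqslant A\cap B$ for normal subgroups $A$ and $B$.

Section~\ref{sec:AC} reviews the earlier proofs and records two immediate properties of the moves. The main argument is in Section~\ref{sec:components}; it applies to every finite group. The theorem quoted above and its nilpotent version are deduced in Section~\ref{sec:soluble} (Theorems~\ref{th:soluble} and \ref{th:nilpotent}). In Section~\ref{sec:normal} we apply the same argument to the graphs $\Delta_k(G,N)$.

\section{Andrews--Curtis graphs}
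\label{sec:AC}

\subsection{Earlier proofs}

The proof in \cite{BKM} uses Gasch\"utz's lemma \cite{Ga} to pass to a generating tuple. It then removes commutator factors along the derived series by an elimination process due to Myasnikov \cite{My}. The assertion about $\Delta_{k+1}$ is reduced to a theorem of B.~H.~Neumann and H.~Neumann on abelian groups.

Two later results contain the theorem. Guyot \cite{Gu} extended it to finitely generated soluble groups. His proof develops the commutator rewriting of Burns and Oancea \cite{BO} and uses the classification of generating tuples of abelian groups up to Nielsen equivalence.

Borovik, Lubotzky and Myasnikov \cite[Theorem~1.1]{BLM} extended it, for $k\geqslant2$, to all finite groups. Their result is Theorem~\ref{th:main} below, and their proof is the closest to ours. They take a minimal counterexample and choose a tuple in it subject to two further minimality conditions. They show that the group splits as a direct product of two factors. One factor is then proved abelian by a calculation with words of exponent sum zero, and the other by a case analysis on a minimal normal subgroup.

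Several ingredients of our proof occur in \cite[Section~7]{BLM}: the induction through a factor group, the exchange of components in our Step~4 (their Claim~2), and the remark that central factors do not affect commutators (the end of their Claim~4). What is new is the choice of the normal subgroup in Steps~1 and~2. With this choice the exchange always works, by Step~3. The extremal tuple, the direct decomposition and the separate treatment of the two factors are then unnecessary.

\subsection{Elementary properties of the moves}

We write ${\mathsf x}\sim{\mathsf y}$ if a sequence of moves takes ${\mathsf x}$ to ${\mathsf y}$. This is an equivalence relation, and it preserves the normal closure of a tuple. For $M\lhd G$, we write ${\mathsf x}\equiv{\mathsf y}\pmod M$ if $x_iM=y_iM$ for all $i$. The following two observations are standard; compare \cite[Lemmas~3.1 and 3.2]{BLM}.

\begin{lemma}
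\label{le:moves}
Let\/ ${\mathsf x},{\mathsf y}\in G^k$ and $M\lhd G$.
\begin{itemize}
\item[{\rm (a)}] A sequence of moves can multiply one component of\/ ${\mathsf x}$ on the right by any element of the normal closure of the other components, leaving those unchanged.
\item[{\rm (b)}] If the images of\/ ${\mathsf x}$ and\/ ${\mathsf y}$ in $G/M$ are equivalent, then ${\mathsf x}\sim{\mathsf x}'$ for some ${\mathsf x}'\equiv{\mathsf y}\pmod M$.
\end{itemize}
\end{lemma}

\paragraph{Proof.} (a) To multiply $x_i$ by $(x_j^w)^{\pm1}$, conjugate $x_j$ by $w$, multiply, and conjugate back. Repeat as needed.

(b) Perform the same moves on ${\mathsf x}$, conjugating by $w$ whenever the move in $G/M$ conjugates by $wM$. \hfill $\square$

\section{Andrews--Curtis graphs of finite groups}

\subsection{Connected components}
\label{sec:components}

\begin{theorem}
\label{th:main}
Let\/ $G$ be a finite group and\/ $k\geqslant2$. Vertices ${\mathsf x}$ and\/ ${\mathsf y}$ of\/ $\Delta_k(G,G)$ are equivalent if and only if their images in $G/[G,G]$ are equivalent.
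\end{theorem}

\paragraph{Proof.} Moves pass to factor groups, which gives `only if'. We prove `if' by induction on $|G|$, and may suppose that $G$ is non-abelian. We are free to replace ${\mathsf x}$ and ${\mathsf y}$ by equivalent tuples. Let $X_i=\langle x_i^G\rangle$ and $Y_i=\langle y_i^G\rangle$ denote the normal closures of their current components, so that
$$
G=X_1\cdots X_k=Y_1\cdots Y_k.
$$

{\it Step 1. We may assume that\/ $[Y_1,Y_2]\ne1$.} As $G$ is non-abelian, $[Y_i,Y_j]\ne1$ for some $i,j$. Suppose this happens only with $i=j$, and take any $l\ne i$. Then $y_l$ centralises $Y_i$ and $y_i$ does not, so the move $y_l\longrightarrow y_ly_i$ makes $[Y_i,Y_l]\ne1$. Thus we can have two distinct indices, and we call them $1$ and $2$.

\medskip

{\it Step 2. Induction.} Choose a minimal normal subgroup $M$ of $G$ with
$$
M\leqslant[Y_1,Y_2]\leqslant Y_1\cap Y_2.
$$
The group $G/M$ is smaller than $G$ and has the same abelianisation. By induction and Lemma~\ref{le:moves}(b), we may change ${\mathsf x}$ so that ${\mathsf x}\equiv{\mathsf y}\pmod M$. In particular, $Y_j\leqslant X_jM$ for all $j$.

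\medskip

{\it Step 3. Some $X_i$ contains $M$.} Otherwise the minimality of $M$ gives $[M,X_i]\leqslant M\cap X_i=1$ for every $i$. Then $M$ is central in $X_1\cdots X_k=G$, and
$$
M\leqslant[Y_1,Y_2]\leqslant[X_1M,X_2M]=[X_1,X_2]\leqslant X_1,
$$
a contradiction.

\medskip

{\it Step 4. Exchange.} Fix $i$ with $M\leqslant X_i$. By Lemma~\ref{le:moves}(a), we can use $x_i$ to change $x_j$ into $y_j$ for every $j\ne i$. These $y_j$ include $y_1$ or $y_2$, so their normal closure contains $M$. We can therefore use them to change $x_i$ into $y_i$. Hence ${\mathsf x}\sim{\mathsf y}$. \hfill $\square$

\subsection{Soluble and nilpotent groups}
\label{sec:soluble}

The assertion about $\Delta_{k+1}$ has a direct proof, which needs no information on abelian groups. The argument is that of \cite[Theorem~2.4]{BLM}, and follows the pattern of Dunwoody's proof \cite{Du} for Nielsen moves. We include it for completeness.

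\begin{proposition}
\label{pr:spare}
If a finite group $G$ is the normal closure of\/ $z_1,\ldots,z_k$, then every vertex ${\mathsf x}$ of\/ $\Delta_{k+1}(G,G)$ is equivalent to ${\mathsf z}=(z_1,\ldots,z_k,1)$.
\end{proposition}

\paragraph{Proof.} Suppose that $G\ne1$ and let $M$ be a minimal normal subgroup. By induction on $|G|$ and Lemma~\ref{le:moves}(b), we may assume that ${\mathsf x}\equiv{\mathsf z}\pmod M$. If $x_{k+1}=1$, then $x_1,\ldots,x_k$ normally generate $G$, and by Lemma~\ref{le:moves}(a) we can replace $x_{k+1}$ by a non-trivial element of $M$. So we may assume that $\langle x_{k+1}^G\rangle=M$. Now use $x_{k+1}$ to change each $x_i$, $i\leqslant k$, into $z_i$. Then use $z_1,\ldots,z_k$ to change $x_{k+1}$ into $1$. \hfill $\square$

\begin{theorem} {\rm (Borovik, Khukhro and Myasnikov \cite[Theorem~5.12]{BKM})}
\label{th:soluble}
Let\/ $G$ be a finite soluble group with $k$ generators. Then the preimage in $G^k$ of each connected component of\/ $\Delta_k(G/[G,G],G/[G,G])$ is a connected component of\/ $\Delta_k(G,G)$. Moreover, $\Delta_{k+1}(G,G)$ is connected.
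\end{theorem}

\paragraph{Proof.} If a tuple generates $G$ modulo $[G,G]$, then the factor group by its normal closure is perfect and soluble, hence trivial. So the preimage consists of vertices of $\Delta_k(G,G)$. For $k\geqslant2$ it is a connected component by Theorem~\ref{th:main}. For $k=1$ the group $G$ is cyclic, and there is nothing to prove. The last assertion follows from Proposition~\ref{pr:spare}. \hfill $\square$

\begin{theorem} {\rm (\cite[Theorem~5.14]{BKM})}
\label{th:nilpotent}
For a finite nilpotent group $G$ and any $k$, each connected component of\/ $\Delta_k(G/[G,G],G/[G,G])$ has connected preimage in $G^k$.
\end{theorem}

\paragraph{Proof.} If there is a component at all, then $G/[G,G]$ has $k$ generators. Since $G$ is nilpotent, so does $G$, and Theorem~\ref{th:soluble} applies. \hfill $\square$

\paragraph{Remarks.} 1) Theorem~\ref{th:main} fails for $k=1$, even for soluble groups. If $x\in SL_2({\mathbb F}_3)$ has order $3$, then $x$ and $-x$ are normal generators with the same image in the abelianisation. They have different orders, so they are not equivalent.

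2) Step~4 also recovers the separate estimate ${\rm diam}\,\Delta_k(G,G)=O(k\log|G|)$ of \cite[Theorem~5.2]{BKM} for non-abelian finite simple groups. Let $n$ be the least number such that $C^n=G$ for every non-trivial conjugacy class $C$. After at most one move we have $x_i\ne1$ and $y_j\ne1$ for some $i\ne j$. Use $x_i$ to correct all the other components, and then $y_j$ to correct the $i$-th. Each correction takes at most $2n+1$ moves, so
$$
{\rm diam}\,\Delta_k(G,G)\leqslant k(2n+1)+1.
$$
Finally, $n\leqslant c\log|G|$ for an absolute constant $c$ \cite{LS}. This last bound depends on the classification of finite simple groups, as do the covering estimates used in \cite{BKM}, and we claim no simplification of it.

\section{Andrews--Curtis graphs of normal subgroups}
\label{sec:normal}

The graphs which arise in black box algorithms are $\Delta_k(G,N)$ with $N$ a proper normal subgroup. Our proof covers them as well.

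\begin{theorem}
\label{th:relative}
Let\/ $N$ be a finite normal subgroup of a group $G$, and let\/ $k\geqslant2$. Two vertices of\/ $\Delta_k(G,N)$ are equivalent if and only if their images in $\Delta_k(G/[N,N],N/[N,N])$ are equivalent.
\end{theorem}

\paragraph{Proof.} We follow the proof of Theorem~\ref{th:main}, with induction on $|N|$. There is nothing to prove if $N$ is abelian. The subgroups $X_i$ and $Y_i$ are still normal closures in $G$, but now
$$
N=X_1\cdots X_k=Y_1\cdots Y_k.
$$
Step~1 applies because $N$ is non-abelian. In Step~2, the finite group $[Y_1,Y_2]$ contains a minimal normal subgroup $M$ of $G$. Since $M\leqslant[N,N]$, we can apply the induction hypothesis to the pair $(G/M,N/M)$. In Step~3, the subgroup $M$ is found to be central in $N$, which is enough for the equality $[X_1M,X_2M]=[X_1,X_2]$. Step~4 is unchanged. \hfill $\square$

\medskip

If a group $\Omega$ acts on a finite group $N$ by automorphisms, we can take $G=N\rtimes\Omega$. Theorem~\ref{th:relative} then gives the criterion of equivalence proposed in \cite[Section~2]{BLM} as the {\em Relativised Finitary AC-Conjecture}. That paper proves it when $N$ is perfect, when the operators are the inner automorphisms, and when $k$ exceeds the minimal number of normal generators of $N$ in $G$. We know of no earlier proof of the general case.

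\end{document}
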